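\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sur}{\operatorname{Sur}}

\title[Bounds for the limiting Tur\'an density of daisies]{Improved lower and upper bounds for the limiting Tur\'an density of daisies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

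\begin{abstract}
Feng recently used determinants over $\F_5$ to show that the Tur\'an
densities of the $r$-daisies $D_r$ stay above $0.380166$.  The best upper
bound for their limit has been $0.504081$, inherited from the case $r=3$.
We improve both bounds, proving that
\[
 0.380959<\lim_{r\to\infty}\pi(D_r)<0.4266.
\]
For the lower bound we label the vertices with vectors over the $5$-adic
integers.  An $r$-set is retained when its determinant is a nonzero square
and its cokernel has the form $H\times H$.  The resulting constant is an
explicit Cohen--Lenstra sum.

For the upper bound we combine an inequality for $K_4$-free graphs with the
invariance of daisies under complementation.  The proof uses no computer
calculation.  The exact value of the limit remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $r\ge2$.  The \emph{daisy} $D_r$ consists of the six $r$-sets obtained by
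adding two of four given points to a disjoint set of size $r-2$.  These six
sets are its \emph{petals}, and the common $(r-2)$-set is its \emph{stem}.
Write $\ex(n,D_r)$ for the largest size of a family of $r$-subsets of $[n]$
containing no daisy.  Standard averaging arguments show that
$\ex(n,D_r)/\binom nr$ is nonincreasing in $n$, and that its limit
$\pi(D_r)$ is nonincreasing in $r$.  This paper concerns the number
\[
 \pi_\infty:=\lim_{r\to\infty}\pi(D_r).
\]

It was conjectured by Bollob\'as, Leader and Malvenuto, and also by Bukh,
that $\pi_\infty=0$; see \cite{BLM}.  Put $\beta_q=\prod_{k\ge1}(1-q^{-k})$.
Ellis, Ivan and Leader \cite{EIL} observed that the bases of $\F_2^r$ contain
no daisy, and deduced that $\pi_\infty\ge\beta_2=0.288788\ldots$.
Feng \cite{Feng} then labelled the vertices with random vectors of $\F_5^r$
and kept the $r$-sets of determinant $\pm1$.  This gives
\begin{equation}\label{eq:feng}
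 \pi_\infty\ge\frac{\beta_5}{2}=0.380166397935\ldots.
\end{equation}
Feng also proved that, with uniform labels, no sign-symmetric set of
determinant values in any finite field gives a better limit while excluding
daisies for every labelling.

In the other direction, the best bound we know of is
$\pi_\infty\le\pi(D_3)\le0.504081$, from a flag algebra computation of
Falgas-Ravry and Vaughan \cite{FRV}.  Since $\pi(D_3)\ge1/2$ \cite{BLM},
the case $r=3$ cannot yield anything below $1/2$.

Our construction starts from the sets that Feng's rule leaves unused.  Call
two $r$-sets \emph{adjacent} if they share $r-1$ points.  The ranks of the
labels of adjacent sets differ by at most one.  So a set of corank at least
two is never adjacent to a basis, and such sets are available for a second
family.  One could treat them in further rounds with fresh labels, as Peji\'c
\cite{Pejic} did for $C_{10}$-free subgraphs of the hypercube; see
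Remark~\ref{rem:rounds}.  We obtain a better constant by regarding Feng's
labels as the first digits of $5$-adic vectors and reading the later digits.

Let $\Z_5$ be the ring of $5$-adic integers, and let
$v_1,\dots,v_n\in\Z_5^r$.  For $X\subseteq[n]$, put
\[
 \Cok(X):=\Z_5^r\Big/\sum_{i\in X}\Z_5v_i .
\]
When $|X|=r$, let $\Delta(X)$ be the determinant of the labels of $X$.  It is
defined up to sign.  The nonzero squares of $\Z_5$ form the set
\[
 A:=\{25^mu:\ m\ge0,\ u\in\Z_5,\ u\equiv\pm1\ (\mathrm{mod}\ 5)\},
\]
and $A=-A$.  We call a group \emph{doubled} if it is isomorphic to
$H\times H$ for a finite abelian $5$-group $H$, possibly trivial.  Finally,
define
\begin{equation}\label{eq:gamma}
 \gamma:=\frac{\beta_5}{2}\sum_H\frac1{|\Aut(H\times H)|},
\end{equation}
where $H$ runs over the isomorphism classes of finite abelian $5$-groups.

\begin{theorem}[The $5$-adic construction]\label{thm:lower}
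Let $2\le r\le n$.  For all labels $v_1,\dots,v_n\in\Z_5^r$, the family
\[
 \calF=\left\{R\in\binom{[n]}r:\
 \Delta(R)\in A\text{ and }\Cok(R)\text{ is doubled}\right\}
\]
contains no daisy.  If the labels are independent and Haar distributed, then
$\E|\calF|/\binom nr$ depends only on $r$, and it tends to $\gamma$ as
$r\to\infty$.  Consequently
\[
 \pi_\infty\ge\gamma=0.38095968\ldots.
\]
\end{theorem}

The trivial group $H$ accounts for Feng's family and for the constant in
\eqref{eq:feng}.  The other groups add about $8\cdot10^{-4}$.  Although this
gain is small, it shows that $\beta_5/2$ is not the value of $\pi_\infty$.

We next ask how much room is left for any construction, algebraic or not.
Our second theorem removes more than three fifths of the previous gap.

\begin{theorem}[The upper bound]\label{thm:upper}
For all sufficiently large $r$ and all $n\ge2r$,
\[
 \ex(n,D_r)<0.4266\binom nr .
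\]
In particular, $\pi_\infty<0.4266<3/7$.
\end{theorem}

A family is daisy-free precisely when the link graph of every $(r-2)$-set is
$K_4$-free.  Applied to one link, Tur\'an's theorem gives only $2/3$.  To go
further we work in the middle layer $n=2r$, a setting already considered in
\cite{BLM}, where complementation maps daisies to daisies.  This symmetry
forces relations between the degrees and codegrees of a random link, and
dense $K_4$-free graphs cannot satisfy them.

Theorem~\ref{thm:lower} also applies to a question of Johnson and Talbot
\cite[Question~13]{JT} on local densities in the hypercube, through the
argument of \cite[Theorem~8]{EIL}.

\begin{corollary}\label{cor:cube}
There are sets $\mathcal A\subseteq\{0,1\}^n$ that have at most five points in
each $4$-dimensional subcube and satisfy
\[
 \frac{|\mathcal A|}{2^n}\ge\frac\gamma3-o(1)=0.126986\ldots-o(1)
 \qquad(n\to\infty).
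\]
\end{corollary}

The corresponding constant in \cite{Feng} is $\beta_5/6=0.126722\ldots$.

\smallskip
\noindent\textbf{Organization of the paper.}
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:construction}.
Section~\ref{sec:links} establishes the two lemmas behind the upper bound, and
Section~\ref{sec:upper} combines them to prove Theorem~\ref{thm:upper}.
Section~\ref{sec:application} proves Corollary~\ref{cor:cube}.  In
Section~\ref{sec:conclusion} we discuss the remaining gap and larger daisies.

\smallskip
\noindent\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$ and $y_+=\max\{y,0\}$, and we abbreviate
$(R\setminus\{i\})\cup\{j\}$ to $R-i+j$.  The neighbourhood of a vertex $a$ in
a graph is $N(a)$.  We use the theorems of Mantel and Tur\'an in the following
form: in a $K_{k+1}$-free graph on $m$ vertices, at most $(1-1/k)m^2$ ordered
pairs of vertices are adjacent.

\section{The \texorpdfstring{$5$}{5}-adic family is daisy-free}\label{sec:construction}

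For a finitely generated $\Z_5$-module $M$ and $k\ge1$, put
\[
 \lambda_k(M):=\dim_{\F_5}\bigl(5^{k-1}M/5^kM\bigr).
\]
If $M$ is finite, then $\log_5|M|=\sum_k\lambda_k(M)$.  If $M$ is doubled,
then every $\lambda_k(M)$ is even.  We need a simple case of the classical
interlacing of invariant factors (see \cite{Thompson}).

\begin{lemma}\label{lem:interlace}
If $C$ is a cyclic submodule of $M$, then for every $k\ge1$,
\[
 \lambda_k(M)-1\le\lambda_k(M/C)\le\lambda_k(M).
\]
\end{lemma}

\begin{proof}
The number $\lambda_k(M/C)$ is the dimension of $(5^{k-1}M+C)/(5^kM+C)$.  The
natural map from $5^{k-1}M$ to this space is onto, and its kernel is
$5^kM+(C\cap5^{k-1}M)$.  Since $\Z_5$ is a principal ideal domain, the
submodule $C\cap5^{k-1}M$ of $C$ is cyclic.  Its image in $5^{k-1}M/5^kM$
therefore has dimension at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By the Smith normal form, if $\Delta(R)$ is $5^\ell$ times a unit, then
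$\Cok(R)$ is finite of order $5^\ell$.

\smallskip
\noindent\emph{Adjacent members have the same valuation.}
Let $R,R'\in\calF$ be adjacent.  Both $\Cok(R)$ and $\Cok(R')$ are quotients
of $\Cok(R\cap R')$ by a cyclic submodule.  Lemma~\ref{lem:interlace} gives
\[
 \bigl|\lambda_k(\Cok(R))-\lambda_k(\Cok(R'))\bigr|\le1
 \qquad(k\ge1).
\]
Both numbers are even, so they are equal.  Hence the two cokernels have the
same order, and $\Delta(R)$ and $\Delta(R')$ have the same $5$-adic valuation.

\smallskip
\noindent\emph{There is no daisy.}
Suppose that $\calF$ contains a daisy with stem $S$ and further points
$a,b,c,d$.  Order the labels of $S$, and let $[yz]$ be the determinant of
these columns followed by $v_y,v_z$.  The Grassmann--Pl\"ucker identity
states that
\begin{equation}\label{eq:plucker}
 [ab][cd]-[ac][bd]+[ad][bc]=0.
\end{equation}
Indeed, the stem labels are independent over $\mathbb Q_5$, so the bracket is
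an alternating form on the two-dimensional quotient of $\mathbb Q_5^r$ by
their span.  It is thus a multiple of the $2\times2$ determinant, for which
\eqref{eq:plucker} follows by expansion.

Any two petals are adjacent or are both adjacent to a third.  By the previous
step, there is a single $m$ such that each of the six brackets is $25^m$ times
a unit congruent to $\pm1$ modulo $5$.  Divide \eqref{eq:plucker} by $625^m$
and reduce modulo $5$.  We obtain three elements of $\{\pm1\}$ with sum zero
in $\F_5$.  This is the contradiction used in \cite{Feng}: such a sum is
$\pm1$ or $\pm3$.

\smallskip
\noindent\emph{The expected density.}
Now let the labels be independent and Haar distributed, and fix an $r$-set
$R$.  The limiting law of $\Cok(R)$ is the Cohen--Lenstra distribution
\cite{CL}, by a theorem of Friedman and Washington \cite{FW}.  We recall the
short computation.

Let $G$ be a finite abelian $5$-group, and let $\Sur(\Z_5^r,G)$ be the set of
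surjective homomorphisms $\Z_5^r\to G$.  There are
$|\Sur(\Z_5^r,G)|/|\Aut G|$ submodules $L$ with $\Z_5^r/L\cong G$.  The labels
of $R$ all lie in a given $L$ with probability $|G|^{-r}$.  On this event they
are independent and Haar distributed in $L\cong\Z_5^r$, and they generate $L$
precisely when their images form a basis of $L/5L$.  Therefore
\begin{equation}\label{eq:FW}
 \Prob\bigl(\Cok(R)\cong G\bigr)
 =\frac1{|\Aut G|}\cdot\frac{|\Sur(\Z_5^r,G)|}{|G|^r}
  \cdot\prod_{k=1}^r(1-5^{-k}).
\end{equation}
The middle factor is the probability that $r$ uniform elements generate $G$.
It is at most $1$ and tends to $1$.  So \eqref{eq:FW} is at most $1/|\Aut G|$
and tends to $\beta_5/|\Aut G|$.  Fatou's lemma shows that
$\sum_G1/|\Aut G|$ is finite.  Since $H\times H$ determines $H$ up to
isomorphism, dominated convergence gives
\[
 \lim_{r\to\infty}\Prob\bigl(\Cok(R)\text{ is doubled}\bigr)=2\gamma.
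\]

Multiplying one label of $R$ by the unit $2$ preserves Haar measure and
$\Cok(R)$, and it multiplies $\Delta(R)$ by $2$.  If $\Cok(R)$ is doubled,
then $\Delta(R)=25^mu$ for a unit $u$, and exactly one of $u$ and $2u$ is
$\pm1$ modulo $5$.  Hence
\[
 \frac{\E|\calF|}{\binom nr}=\Prob(R\in\calF)
 =\frac12\,\Prob\bigl(\Cok(R)\text{ is doubled}\bigr)\longrightarrow\gamma .
\]
Some labelling attains at least the expectation, so
$\pi(D_r)\ge\Prob(R\in\calF)$.  Letting $r\to\infty$ proves
$\pi_\infty\ge\gamma$.

\smallskip
\noindent\emph{The value of the constant.}
For $H=\Z/5^k\Z$ with $k\ge1$, the group
$\Aut(H\times H)=\mathrm{GL}_2(\Z/5^k\Z)$ has order $480\cdot625^{k-1}$.  The
trivial and cyclic groups in \eqref{eq:gamma} thus contribute
\[
 \frac{\beta_5}{2}\left(1+\frac1{480}\cdot\frac{625}{624}\right)
 =\frac{\beta_5}{2}\cdot\frac{60029}{59904}=0.3809596805\ldots.
\]
If $\Cok(R)\cong H\times H$ with $H$ not cyclic, then the labels of $R$,
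reduced modulo $5$, lie in a subspace of codimension four.  There are at most
$5^{4r-16}/\beta_5$ such subspaces, so this event has probability at most
$5^{-16}/\beta_5<10^{-11}$.  The remaining terms therefore do not affect the
digits stated in the theorem.
\end{proof}

\begin{remark}[Independent rounds]\label{rem:rounds}
Suppose instead that we draw fresh labels in $\F_5^r$ in each of a sequence of
rounds, in the manner of \cite{Pejic}.  An $r$-set is decided in the first
round in which its corank is at most one, and it is retained if its
determinant in that round is $\pm1$.  Adjacent retained sets are decided in
the same round, so this family is also daisy-free.  Coranks zero and one have
limiting probabilities $\beta_5$ and $5\beta_5/16$.  The limiting density is
therefore $8/21=0.380952\ldots$, which is less than $\gamma$.
\end{remark}

\section{Link graphs and complementation}\label{sec:links}

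Let $G$ be a graph on a finite nonempty set $V$.  For $a,b\in V$, define the
normalized degree and codegree by
\[
 d_a:=\frac{|N(a)|}{|V|},\qquad c=c_{ab}:=\frac{|N(a)\cap N(b)|}{|V|}.
\]
For a function $F$ of an ordered pair of vertices, put
\[
 \langle F\rangle_G:=\frac1{|V|^2}\sum_{(a,b):\ ab\in E(G)}F(a,b),
 \qquad \rho(G):=\langle1\rangle_G .
\]
These averages are unchanged when $a$ and $b$ are interchanged.

\subsection{An inequality for \texorpdfstring{$K_4$}{K4}-free graphs}

The first lemma is a count of small subgraphs, in the style of Razborov's flag
algebras \cite{Razborov}.

\begin{lemma}\label{lem:graph}
Every $K_4$-free graph $G$ satisfies
\[
 \frac32\rho(G)^2\le
 \bigl\langle1-4d_a+10d_a^2-4(d_a-d_b)^2+2c-10cd_a-2c^2\bigr\rangle_G .
\]
\end{lemma}

\begin{proof}
We omit the subscript $G$.  Choose $a,b,y,z\in V$ independently and uniformly.
They define a graph on four labelled points, in which two points are joined
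when the chosen vertices are adjacent in $G$.  In particular, equal vertices
are not joined.  The probability of obtaining a given labelled graph $J$
depends only on its isomorphism type, and we call it $w(J)$.  Note that
$w(K_4)=0$.  Let $2K_2$ be two disjoint edges, $P_4$ the path on four
vertices, $Z$ the triangle with a pendant edge, and $K_4^-$ the graph $K_4$
with one edge removed.

The probability that both $ab$ and $yz$ are edges is $\rho^2$.  Sorting the
sixteen possibilities for the pairs $ay,az,by,bz$, we get
\begin{equation}\label{eq:sixteen}
 \rho^2=w(2K_2)+4w(P_4)+2w(C_4)+4w(Z)+4w(K_4^-).
\end{equation}

An edge $ab$ divides $V$ into $N(a)\cap N(b)$, $N(a)\setminus N(b)$,
$N(b)\setminus N(a)$ and the rest.  These parts have relative sizes $c$,
$d_a-c$, $d_b-c$ and $1-d_a-d_b+c$.  Placing $y$ and $z$ in specified parts,
and distinguishing whether they are adjacent, gives
\begin{align*}
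 \langle c^2\rangle&=w(K_4^-),\\
 \langle c(d_a-c)\rangle&=w(K_4^-)+w(Z),\\
 \langle(d_a-c)(d_b-c)\rangle&=w(C_4)+w(P_4).
\end{align*}
By the last two identities, \eqref{eq:sixteen} becomes
\begin{equation}\label{eq:identity}
 \rho^2=4\langle(d_a-c)d_b\rangle-2w(C_4)+w(2K_2).
\end{equation}

The fourth part induces a $K_4$-free graph, so Tur\'an's theorem gives
\[
 w(2K_2)\le\frac23\bigl\langle(1-d_a-d_b+c)^2\bigr\rangle .
\]
Next fix nonadjacent vertices $a,b$, possibly equal.  Their common
neighbourhood is triangle-free.  By Mantel's theorem, at most half of the
ordered pairs $(y,z)$ in it are adjacent.  The adjacent pairs produce $K_4^-$
and the other pairs produce $C_4$.  Averaging over $a,b$, we find that
\[
 w(C_4)\ge w(K_4^-)=\langle c^2\rangle .
\]
Insert these two estimates in \eqref{eq:identity} and use the symmetry between
$a$ and $b$:
\begin{align*}
 \frac32\rho^2
 &\le\bigl\langle6d_ad_b-6cd_b-3c^2+(1-d_a-d_b+c)^2\bigr\rangle\\
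 &=\bigl\langle1-4d_a+2d_a^2+8d_ad_b+2c-10cd_a-2c^2\bigr\rangle .
\end{align*}
Finally, $8\langle d_ad_b\rangle=8\langle d_a^2\rangle-4\langle(d_a-d_b)^2\rangle$.
\end{proof}

\subsection{Two relations for a random link}\label{sec:random-link}

Let $\calF\subseteq\binom{[2r]}r$, and let $\calF^*$ be the family of
complements of its members.  Choose $\calG$ to be $\calF$ or $\calF^*$, each
with probability $1/2$.  Independently, choose a uniform $(r-2)$-set
$S\subseteq[2r]$.  Let $G$ be the \emph{link} of $S$ in $\calG$: its vertex
set is $[2r]\setminus S$, and $ab$ is an edge when $S\cup\{a,b\}\in\calG$.  We
write
\[
 \langle F\rangle:=\E\langle F\rangle_G .
\]
All implied constants below are absolute, and $X\approx Y$ means
$X-Y=O(1/r)$.

\begin{lemma}\label{lem:complement}
For every family $\calF\subseteq\binom{[2r]}r$,
\begin{align}
 \langle c\rangle&=\langle d_a^2\rangle+O(1/r),\label{eq:first}\\
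 \langle(d_a-d_b)^2\rangle&\ge2\langle d_a^3-cd_a\rangle-O(1/r).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Given $\calG$ and an $r$-set $R$, define an $r\times r$ matrix $B$ with rows
indexed by $i\in R$ and columns indexed by $j\in[2r]\setminus R$.  Its entry
$B_{ij}$ is $1$ if $R-i+j\in\calG$, and $0$ otherwise.  Let $p_i$ be the mean
of row $i$, let $q_j$ be the mean of column $j$, and let $\mu$ be the mean of
all entries.

Choose $R$ uniformly and independently of $\calG$.  Then choose $i,i'\in R$
and $j\notin R$ independently and uniformly.  For a function $F$ of these
choices, put $\E^*F:=\E(\mathbf 1_{R\in\calG}F)$.

\smallskip
\noindent\emph{From the link to the matrix.}
Two independent uniform vertices $a,b$ of $G$ are distinct with probability
$1-O(1/r)$.  Given that they are distinct, $R=S\cup\{a,b\}$ is a uniform
$r$-set and $(a,b)$ is a uniform pair of distinct elements of $R$.  Moreover,
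$ab$ is an edge precisely when $R\in\calG$.  A point $j\notin R$ is adjacent
to $a$ precisely when $B_{bj}=1$.  Since $G$ has just two further vertices,
\[
 d_a\approx p_b,\qquad d_b\approx p_a,\qquad
 c_{ab}\approx\frac1r\sum_{j\notin R}B_{aj}B_{bj}.
\]
Replacing $(b,a)$ by the independent pair $(i,i')$ changes the averages below
by $O(1/r)$.  Consequently
\begin{equation}\label{eq:dictionary}
\begin{aligned}
 \langle d_a^2\rangle&\approx\E^*p_i^2,\\
 \langle c\rangle&\approx\E^*B_{ij}B_{i'j}=\E^*q_j^2,\\
 \langle d_a^3\rangle&\approx\E^*p_i^3=\E^*B_{ij}p_i^2,\\
 \langle cd_a\rangle&\approx\E^*B_{ij}B_{i'j}p_i=\E^*B_{ij}p_iq_j,\\
 \langle(d_a-d_b)^2\rangle&\approx\E^*(p_i-p_{i'})^2=2\E^*(p_i-\mu)^2 .
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Complementation transposes the matrix.}
Replace $(\calG,R)$ by $(\calG^*,[2r]\setminus R)$.  This preserves the joint
distribution and the event $R\in\calG$.  The complement of $R-i+j$ is
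$([2r]\setminus R)-j+i$, so the new matrix is the transpose of $B$.  Thus
\[
 \E^*p_i^2=\E^*q_j^2,\qquad
 \E^*B_{ij}p_i^2=\E^*B_{ij}q_j^2,\qquad
 \E^*(p_i-\mu)^2=\E^*(q_j-\mu)^2 .
\]
The first equality and \eqref{eq:dictionary} give \eqref{eq:first}.  Given
$(\calG,R)$, the variables $p_i$ and $q_j$ are independent, and both have mean
$\mu$.  Using the other two equalities and $B_{ij}\le1$, we obtain
\[
 2\langle d_a^3-cd_a\rangle
 \approx\E^*B_{ij}(p_i-q_j)^2
 \le\E^*(p_i-q_j)^2
 =2\E^*(p_i-\mu)^2
 \approx\langle(d_a-d_b)^2\rangle .
\]
This is \eqref{eq:second}.
\end{proof}

\section{Why the limit is less than \texorpdfstring{$3/7$}{3/7}}\label{sec:upper}

The two lemmas reduce Theorem~\ref{thm:upper} to an estimate for the
polynomial
\[
 \Phi(d,s):=d-4d^2+10.22\,d^3-8d^4+2ds\,(0.89-d-s).
\]
All terminating decimals in this section are exact.

\begin{lemma}\label{lem:polynomial}
If $0\le d\le1$ and $0\le s\le d/2$, then
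\[
 \Phi(d,s)\le0.015842+0.61196\,d-0.0218\,d^2 .
\]
\end{lemma}

\begin{proof}
Write $s=d/2-h$, where $h\ge0$.  Then
\[
 s(0.89-d-s)=\frac d2\,(0.89-1.5\,d)+2h(d-0.445)-h^2,
\]
and the last two terms have sum at most $(d-0.445)_+^2$.  Hence
\begin{equation}\label{eq:phi}
 \Phi(d,s)\le d-3.11\,d^2+8.72\,d^3-8d^4+2d\,(d-0.445)_+^2 .
\end{equation}
The function $4(d-0.1)^2-d$ equals $0.0311$ at $d=0.445$ and increases from
there on.  Therefore, for every $d\in[0,1]$,
\begin{align*}
 2d\,(d-0.445)_+^2&\le8(d-0.1)^2(d-0.445)^2\\
 &=8d^4-8.72\,d^3+3.0882\,d^2-0.38804\,d+0.015842 .
\end{align*}
Substituting this in \eqref{eq:phi} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By monotonicity in $n$, it suffices to treat $n=2r$.  Let
$\calF\subseteq\binom{[2r]}r$ be daisy-free, with $|\calF|=\alpha\binom{2r}r$.
Consider a daisy with stem $S$ and set $T$ of four further points.  The
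complements of its petals form the daisy with stem $[2r]\setminus(S\cup T)$
and the same set $T$.  Hence $\calF^*$ is daisy-free as well, and the random
link $G$ of Subsection~\ref{sec:random-link} is always $K_4$-free.  For a
uniform vertex $a$ of $G$, we have $\E d_a=\E\rho(G)\approx\alpha$.  Thus
\begin{equation}\label{eq:jensen}
 \E\rho(G)^2\ge\alpha^2-O(1/r),\qquad \E d_a^2\ge\alpha^2-O(1/r).
\end{equation}

Average Lemma~\ref{lem:graph} over $G$, and apply \eqref{eq:second} to the
term $-4(d_a-d_b)^2$.  This gives
\[
 \frac32\alpha^2\le
 \bigl\langle1-4d_a+10d_a^2-8d_a^3+2c(1-d_a-c)\bigr\rangle+O(1/r).
\]
By \eqref{eq:first}, we may add $0.22\langle d_a^2-c\rangle$ to the right-hand
side.  We obtain
\begin{equation}\label{eq:combined}
 \frac32\alpha^2\le
 \bigl\langle1-4d_a+10.22\,d_a^2-8d_a^3+2c\,(0.89-d_a-c)\bigr\rangle+O(1/r).
\end{equation}

Let $s_a$ be the mean of $c_{ab}$ over $b\in N(a)$, with $s_a=0$ if $a$ is
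isolated.  Then $d_as_a$ is the number of adjacent ordered pairs in $N(a)$,
divided by $|V(G)|^2$.  Since $N(a)$ is triangle-free, Mantel's theorem gives
$s_a\le d_a/2$.

The expression in \eqref{eq:combined} is concave in $c$.  Averaging first over
$b$, we see that the right-hand side is at most $\E\Phi(d_a,s_a)+O(1/r)$.
Lemma~\ref{lem:polynomial} and \eqref{eq:jensen} now yield
\[
 f(\alpha):=1.5218\,\alpha^2-0.61196\,\alpha-0.015842\le O(1/r).
\]
The quadratic $f$ is increasing on $[0.4266,1]$, and
$f(0.4266)>4\cdot10^{-5}$.  Hence $\alpha<0.4266$ for all sufficiently large
$r$.  For any such $r$ we conclude that $\pi_\infty\le\pi(D_r)<0.4266$.
\end{proof}

\section{An application to the hypercube}\label{sec:application}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
We follow \cite[Theorem~8]{EIL}.  Theorem~\ref{thm:lower} and monotonicity
give $\ex(n,D_r)\ge\gamma\binom nr$ whenever $2\le r\le n$.  View $\{0,1\}^n$
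as the power set of $[n]$.  In each layer whose index is a positive multiple
of three, take a largest daisy-free family, and let $\mathcal A$ be the union
of these families.  The layers used contain a proportion $1/3-o(1)$ of the
cube, so $\mathcal A$ has the required size.

A $4$-dimensional subcube has $1,4,6,4,1$ points in five consecutive layers.
The layers of index divisible by three are the first and fourth of these, or
the second and fifth, or the third alone.  In the first two cases they contain
only five points of the subcube.  In the last case their six points form a
daisy, so one of them is missing from $\mathcal A$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{The remaining gap}

We have not determined $\pi_\infty$.  The natural question left by our results
is whether $\pi_\infty=\gamma$.

A better choice of multipliers in Section~\ref{sec:upper} cannot answer this
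question.  The formal values $\rho=d_a=d_b=0.42$ and $c=0.42^2$ satisfy
Lemma~\ref{lem:graph}, both relations in Lemma~\ref{lem:complement}, and the
condition $s_a\le d_a/2$.  An upper bound below $0.42$ therefore needs further
information about the links.

\subsection{Larger daisies}

For $t\ge4$, let $D_r(2,t)$ be defined like $D_r$, with $t$ further points in
place of four.  Hou, Hou, Liu, Zeng and Zhang \cite{HHLZZ} proved that
\[
 \pi(D_r(2,t))\le1-\frac1{t-1}-\frac1{12(t-1)^2}
\]
for every $r\ge3$.  For $t>4$ these hypergraphs are not preserved by
complementation.  Even so, the column means of Section~\ref{sec:links} give a
stronger bound in the limit.

\begin{proposition}
For every $t\ge4$,
\[
 \lim_{r\to\infty}\pi(D_r(2,t))\le1-\frac1{t-2}.
\]
\end{proposition}

\begin{proof}
Let $\calF\subseteq\binom{[2r]}r$ be $D_r(2,t)$-free with density $\alpha$.
Use the notation of Subsection~\ref{sec:random-link}, but take $\calG=\calF$
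always.  The derivation of \eqref{eq:dictionary} did not involve
complementation.  It gives $\langle c\rangle\approx\E^*q_j^2$ and, in the same
way, $\langle d_a\rangle\approx\E^*p_i=\E^*q_j$.

For a uniform $(r+1)$-set $U$, let $u$ be the proportion of its $r$-subsets
that lie in $\calF$.  Then $\E u=\alpha$.  Taking $U=R\cup\{j\}$ shows that
$\E^*q_j^k\approx\E u^{k+1}$ for $k=1,2$.  Every neighbourhood in a link is
$K_{t-1}$-free, so Tur\'an's theorem gives
$\langle c\rangle\le(1-\frac1{t-2})\langle d_a\rangle$.  Since $u$ and $u^2$
are nonnegatively correlated,
\[
 \alpha\,\E u^2\le\E u^3\le\left(1-\frac1{t-2}\right)\E u^2+O(1/r).
\]
As $\E u^2\ge\alpha^2$, it follows that $\alpha\le1-\frac1{t-2}+O(1/r)$.
\end{proof}

\end{document}
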